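\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Limits for graded families of ideals and linear series by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring of dimension $d$. Cutkosky proved that $\ell_R(R/I_n)/n^d$ converges for every graded family of $m_R$-primary ideals exactly when the nilradical of $\hat R$ has dimension less than $d$. We give a short proof by induction on $d$, which uses no convex bodies, semigroups or blowups and no theorem of Izumi type. It yields the volume $=$ multiplicity formula at the same time. A separate short argument proves the corresponding criterion for graded linear series.
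\end{abstract}

\maketitle

\section{Introduction}

Following work of Ein, Lazarsfeld and Smith \cite{ELS}, Musta\c t\u a \cite{Mus}, Okounkov \cite{Ok}, Lazarsfeld and Musta\c t\u a \cite{LM} and Kaveh and Khovanskii \cite{KK}, Cutkosky determined the local rings on which the colengths of all graded families of ideals have an asymptotic limit. The purpose of this paper is to give a simpler proof of his theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{C}}]\label{Main}
Let $R$ be a local ring of dimension $d$, and let $N(\hat R)$ be the nilradical of its completion. The following are equivalent.
\begin{enumerate}
\item[1)] For every graded family $\{I_n\}$ of $m_R$-primary ideals, the sequence $\ell_R(R/I_n)/n^d$ converges.
\item[2)] $\dim N(\hat R)<d$.
\end{enumerate}
\end{Theorem}

The implication from 1) to 2) is due to Dao and Smirnov, and is not hard. The converse is proven in \cite{C} by reducing to a complete domain, constructing a valuation from a normalized blowup, comparing it with the $m_R$-adic filtration by a theorem of Izumi type, and counting points of semigroups with Okounkov bodies. The later approach of Das and Meng \cite{DM} also uses a valuation and Euclidean volumes. Recently Cutkosky \cite{C3} proved without Okounkov bodies that the normalized multiplicities $e(I_n)/n^d$ converge. For the colengths, that paper quotes the earlier theory.

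We deduce the converse in a few lines from the following inequality.

\begin{Theorem}\label{Lech}
Let $R$ be an excellent local ring of dimension $d\ge1$ with $\dim N(R)<d$. There is a constant $C$ such that
$$
\frac{e(I)}{d!}\le \ell_R(R/I)+Cn^{d-1}
$$
for all $n\ge1$ and all ideals $I$ containing $m_R^n$.
\end{Theorem}

For regular rings this holds with $C=0$, by Lech's inequality \cite{Le}. Blum and Liu \cite[Lemma 13]{BL} used Okounkov bodies to prove $e(I)\le d!(1+\varepsilon)\ell_R(R/I)$ for $m_R^n\subset I\subset m_R^{\lceil\delta n\rceil}$ and $n\gg0$, when $\hat R$ is a domain with algebraically closed residue field. Huneke, Ma, Quy and Smirnov \cite[Section 2]{HMQS} gave simpler proofs of that estimate in characteristic $p$, using the Frobenius map. Chen and Liu \cite{CL} have recently studied asymptotic Lech bounds in arbitrary characteristic by means of Bertini flags. We have not compared their estimates with Theorem \ref{Lech} in detail, and we claim no priority for the inequality itself. What we offer is its short proof and the resulting route to Theorem \ref{Main}.

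\subsection{Graded linear series}
The paper \cite{C} also proves the next two theorems. The first is due to Kaveh and Khovanskii \cite{KK} over an algebraically closed field. We reprove both in Sections \ref{SecVar} and \ref{SecSch}. These sections are not needed for Theorem \ref{Main}.

\begin{Theorem}[{\cite[Theorem 1.2]{C}}]\label{Variety}
Let $L$ be a graded linear series on a proper variety $X$ over a field $k$, with Kodaira--Iitaka dimension $\kappa\ge0$ and index $m$. Then $\dim_kL_{nm}/n^{\kappa}$ converges.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.4]{C}}]\label{Scheme}
Let $X$ be a projective scheme of positive dimension over a field $k$, with nilradical $\mathcal N_X$, and let $\alpha\in\NN$. The following are equivalent.
\begin{enumerate}
\item[1)] Every graded linear series $L$ on $X$ with $\kappa(L)\ge\alpha$ admits an $r>0$ such that $\dim_kL_{a+nr}/n^{\kappa(L)}$ converges for all $a$.
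\item[2)] Every such $L$ admits an $r>0$ and an $a$ such that $\dim_kL_{a+nr}/n^{\kappa(L)}$ converges.
\item[3)] $\dim\mathcal N_X<\alpha$.
\end{enumerate}
\end{Theorem}

\subsection{The method}
As in Fekete's lemma, we show that each single term of the sequence controls all sufficiently late terms, up to a small error. For ideals, the late terms are bounded above by $e(I_p)/(d!\,p^d)$, and Theorem \ref{Lech} bounds this by the $p$-th term plus $O(1/p)$.

To prove Theorem \ref{Lech}, we slice $I$ into the ideals $(I:x^j)$ modulo an element $x$. The colengths of the slices add up to the colength of $I$, and their multiplicities bound that of $I$. This device is known: it is an iterated form of a lemma of Huneke, Smirnov and Validashti \cite[Lemma 2.6]{HSV}, in the tradition of Lech \cite{Le} and Mumford \cite[Section 3]{Mum}. For $x$ we take $a+tb$, where $a,b$ are two parameters and $t$ is an indeterminate. Generic elements of this kind are classical (see \cite{Ho}). Since the equation $a+tb=0$ can be solved for $t$, the hypothesis on the nilradical passes to the hypersurface with no appeal to a Bertini theorem. The induction ends in dimension one, where $C$ is the length of the cokernel of the normalization map.

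For linear series we keep Okounkov's idea of counting the values of a valuation, allowing a finite residue field extension as in \cite{C}. We replace the theory of semigroups and convex bodies by division with remainder in $\ZZ^\kappa$.

\section{Notation and conventions}

Local rings are Noetherian. The maximal ideal of $R$ is $m_R$, its nilradical is $N(R)$, and $\ell_R$ denotes length. The zero module has dimension $-\infty$. A \emph{graded family of $m_R$-primary ideals} is a sequence with $I_0=R$, with $I_n$ $m_R$-primary for $n>0$, and with $I_iI_j\subset I_{i+j}$.

Let $d=\dim R$. A prime $P$ with $\dim R/P=d$ is minimal, so $N(R)_P=PR_P$. Hence $\dim N(R)<d$ if and only if
\begin{equation}\label{G}
\text{$R_P$ is a field for every prime $P$ with $\dim R/P=d$.}
\end{equation}

For an ideal $I$ containing a power of $m_R$ and a finite $R$-module $M$, put
$$
e(I,M)=\lim_{q\to\infty}\frac{d!\,\ell_R(M/I^qM)}{q^d},\qquad e(I)=e(I,R).
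$$
The unit ideal is allowed, and has multiplicity $0$. The function $e(I,-)$ is additive on short exact sequences and vanishes on modules of dimension less than $d$ \cite[Section 14]{Ma}.

We use three standard facts about excellent rings \cite[Scholie 7.8.3]{EGA}. Complete local rings are excellent. Localizations of finitely generated algebras over an excellent ring are excellent. The normalization of a reduced excellent ring is a finite module over it.

Finally, for $n\ge1$ let $\sigma(n)$ be the largest power of $2$ not exceeding $n$. This function is nondecreasing, and $\sigma(n)/n$ has both $1$ and $1/2$ as limit points along every arithmetic progression.

\section{Asymptotic bounds on lengths}

\begin{Lemma}\label{Slice}
Let $R$ be a local ring of dimension $d\ge2$, and let $x\in m_R$ be such that $\overline R=R/xR$ has dimension $d-1$. For an ideal $I\supset m_R^n$, put $I[j]=(I:x^j)\overline R$. Then
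$$
\ell_R(R/I)=\sum_{j=0}^{n-1}\ell_{\overline R}(\overline R/I[j])
\qquad\text{and}\qquad
\frac{e(I)}{d!}\le\sum_{j=0}^{n-1}\frac{e(I[j])}{(d-1)!}.
$$
\end{Lemma}

\begin{proof}
The equality follows from $(I:x^n)=R$ and the exact sequences
$$
0\to R/(I:x^{j+1})\xrightarrow{\ x\ }R/(I:x^j)\to\overline R/I[j]\to0.
$$
If $jq\le i<(j+1)q$, then $(I:x^j)^q\subset(I^q:x^{jq})\subset(I^q:x^i)$, so $I[j]^q\subset (I^q)[i]$. Applying the equality to $I^q\supset m_R^{nq}$ gives
$$
\ell_R(R/I^q)=\sum_{i=0}^{nq-1}\ell_{\overline R}(\overline R/(I^q)[i])
\le q\sum_{j=0}^{n-1}\ell_{\overline R}(\overline R/I[j]^q).
$$
Divide by $q^d$ and let $q\to\infty$.
\end{proof}

Let $t$ be an indeterminate, and let $R'$ be the localization of $R[t]$ at $m_R[t]$. The extension $R\to R'$ is flat and local, and $m_{R'}=m_RR'$. Hence extending ideals to $R'$ preserves colengths and multiplicities, and $\dim R'/JR'=\dim R/J$ for every proper ideal $J$ of $R$.

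\begin{Lemma}\label{Section}
Let $R$ be a local ring of dimension $d\ge2$ satisfying \eqref{G}. Let $a,b$ be part of a system of parameters of $R$, and put $x=a+tb$. Then $\overline R=R'/xR'$ has dimension $d-1$, and $\dim N(\overline R)<d-1$.
\end{Lemma}

\begin{proof}
We have $\dim\overline R\ge d-1$ by Krull's principal ideal theorem. Let $Q$ be a prime of $R'$ with $x\in Q$ and $\dim R'/Q\ge d-1$, and put $P=Q\cap R$. If $b\in P$, then also $a\in P$, and $\dim R'/Q\le\dim R/(a,b)=d-2$. Therefore $b\notin P$. Thus $x$ is not in the prime ideal $PR'$, so $Q$ strictly contains $PR'$, and
$$
d-1\le\dim R'/Q<\dim R'/PR'=\dim R/P\le d.
$$
It follows that $\dim R'/Q=d-1$ and $\dim R/P=d$. In particular $\dim\overline R=d-1$, and $R_P$ is a field. Now $\overline R_Q$ is a localization of $R_P[t]/(a+tb)$, which is isomorphic to $R_P$ because $b$ is a unit of $R_P$. So $\overline R_Q$ is a field. This is \eqref{G} for $\overline R$.
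\end{proof}

\begin{proof}[Proof of Theorem \ref{Lech}]
We use induction on $d$. Suppose that $d=1$, and let $S$ be the normalization of $R/N(R)$. It is a finite $R$-module, and so is a finite product of semilocal Dedekind domains, which are principal ideal domains. By \eqref{G}, the map $R\to S$ is an isomorphism at every minimal prime of $R$. Its kernel and cokernel therefore have finite length. Let $C$ be the length of the cokernel. The ideal $IS$ is generated by a nonzerodivisor, so $\ell_R(S/I^qS)=q\,\ell_R(S/IS)$. Hence
$$
e(I)=e(I,S)=\ell_R(S/IS)\le\ell_R(R/I)+C,
$$
where the last step holds because the cokernel of $R/I\to S/IS$ has length at most $C$.

Suppose that $d\ge2$, and take $x$ and $\overline R$ from Lemma \ref{Section}. The ring $\overline R$ is excellent, so by induction the theorem holds for it with some constant $C$. Given $I\supset m_R^n$, put $J=IR'$. Each slice $J[j]$ contains $m_{\overline R}^n$. By Lemma \ref{Slice} for $R'$,
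$$
\frac{e(I)}{d!}\le\sum_{j=0}^{n-1}\frac{e(J[j])}{(d-1)!}
\le\sum_{j=0}^{n-1}\Bigl(\ell_{\overline R}(\overline R/J[j])+Cn^{d-2}\Bigr)
=\ell_R(R/I)+Cn^{d-1}.\qedhere
$$
\end{proof}

We now obtain the existence of limits, together with Cutkosky's volume $=$ multiplicity formula \cite{C,C2}.

\begin{Theorem}\label{Limit}
Let $R$ be an excellent local ring of dimension $d$ with $\dim N(R)<d$, and let $\{I_n\}$ be a graded family of $m_R$-primary ideals. Then both of the following limits exist, and
$$
\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d}=\lim_{p\to\infty}\frac{e(I_p)}{d!\,p^d}.
$$
\end{Theorem}

\begin{proof}
If $d=0$, then $R$ is a field and both sequences are constantly $1$. Let $d\ge1$. Choose $c\ge 1$ with $m_R^c\subset I_1$, so that $m_R^{cn}\subset I_n$ for all $n$. Fix $p\ge1$ and write $n=qp+r$ with $0\le r<p$. Since $I_p^{cp}\subset m_R^{cp}\subset I_r$, we have $I_p^{q+cp}\subset I_p^qI_r\subset I_n$. This gives the first inequality below, and Theorem \ref{Lech} gives the second:
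$$
\limsup_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d}\le\frac{e(I_p)}{d!\,p^d}
\le\frac{\ell_R(R/I_p)}{p^d}+\frac{Cc^{d-1}}{p}.
$$
The left side is thus finite. Taking the lower limit in $p$ shows that $\ell_R(R/I_n)/n^d$ converges. The middle term is then squeezed to the same limit.
\end{proof}

\section{The criterion for limits in a local ring}

The next theorem and its construction are due to Dao and Smirnov, extending an example of Cutkosky (see \cite[Section 5]{C}). We use a simpler oscillating function, and treat $d=0$ along with the other cases.

\begin{Theorem}\label{Fail}
Let $R$ be a local ring of dimension $d$ with $\dim N(R)=d$. There is a graded family $\{I_n\}$ of $m_R$-primary ideals for which $\ell_R(R/I_n)/n^d$ does not converge.
\end{Theorem}

\begin{proof}
Choose a prime $P$ in the support of $N(R)$ with $\dim R/P=d$. It is minimal, so it is the annihilator of some $x\in N(R)$. As $N(R)\subset P$, we have $x^2=0$. For $n\ge1$ put
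$$
I_n=m_R^n+x\,m_R^{n-\sigma(n)}.
$$
These ideals are $m_R$-primary. They form a graded family because $x^2=0$ and $\sigma$ is nondecreasing.

By the Artin--Rees lemma, there is an $s$ with $m_R^n\cap xR\subset x\,m_R^{n-s}$ for $n\ge s$. Once $\sigma(n)\ge s$, it follows that $I_n\cap xR=x\,m_R^{n-\sigma(n)}$. Since $xR\cong R/P$, for such $n$ we get
$$
\ell_R(R/I_n)=\ell_R\bigl(R/(xR+m_R^n)\bigr)+\ell_R\bigl(R/(P+m_R^{n-\sigma(n)})\bigr).
$$
Divide by $n^d$. The first term converges, since its numerator is eventually a polynomial of degree at most $d$. The second is $0$ for $n=2^j$. For $n=2^{j+1}-1$ we have $n-\sigma(n)=(n-1)/2$, and along these $n$ it tends to $e(m_{R/P})/(2^dd!)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The map $I\mapsto I\hat R$ is a bijection from the $m_R$-primary ideals to the $m_{\hat R}$-primary ideals. It preserves products and colengths, and it preserves inclusions in both directions. We may therefore assume that $R$ is complete, hence excellent. Now apply Theorems \ref{Limit} and \ref{Fail}.
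\end{proof}

\section{Limits for linear series on a proper variety}\label{SecVar}

A \emph{graded linear series} on a proper $k$-scheme $X$ is a graded $k$-subalgebra $L$ of $\bigoplus_{n\ge0}\Gamma(X,\LL^n)$, for a line bundle $\LL$. The largest number of algebraically independent homogeneous elements of positive degree in $L$ is $\kappa(L)+1$, except that $\kappa(L)=-\infty$ if there are none. The \emph{index} of $L$ is the greatest common divisor of the $n>0$ with $L_n\ne0$. Varieties are integral, so on a variety $\kappa(L)=-\infty$ means that $L_n=0$ for all $n>0$.

If $X$ is projective and $\mathcal F\neq0$ is coherent, we have the standard bound
\begin{equation}\label{Bound}
\dim_k\Gamma(X,\mathcal F\otimes\LL^n)=O(n^{\dim\mathcal F}).
\end{equation}
Indeed, for some $b>0$ the bundle $\LL^{-1}(b)$ has a section vanishing at no associated point of $\mathcal F$. Its $n$-th power embeds $\mathcal F\otimes\LL^n$ in $\mathcal F(bn)$, and the Hilbert polynomial of $\mathcal F$ gives the bound.

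Below, a product of $k$-subspaces of a ring means the span of the products of their elements.

\begin{Lemma}\label{Cube}
Let $F$ be a finitely generated field extension of $k$ of transcendence degree $\kappa$. There is a finite dimensional $k$-subspace $W\subset F$ such that
$$
\dim_k(VW)^q\ge q^\kappa\dim_kV
$$
for all finite dimensional $k$-subspaces $V\subset F$ and all $q\ge1$.
\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_\kappa$ be a transcendence basis. The lexicographic monomial valuation of $k(y_1,\dots,y_\kappa)$ has value group $\ZZ^\kappa$ and residue field $k$. Extend it to a valuation $\nu$ of $F$. In a finite field extension the ramification index and residue degree are finite \cite[Chapter VI, \S11]{ZS}. So the residue field of $\nu$ has finite degree $f$ over $k$, and its value group is free of rank $\kappa$. Identify this group with $\ZZ^\kappa$. For a finite dimensional subspace $U\subset F$, let $U_\gamma$ be the space of elements of $U$ of value $\ge\gamma$, modulo those of value $>\gamma$. Then $\dim_kU=\sum_\gamma\dim_kU_\gamma$, and $\dim_kU_\gamma\le f$.

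Choose $u_1=1,u_2,\dots,u_f$ of value $0$ lifting a $k$-basis of the residue field. For each $\epsilon\in\{0,1\}^\kappa$ choose $w_\epsilon$ of value $\epsilon$. Let $W$ be the span of the $u_iw_\epsilon$, and put $U=(VW)^q$.

Let $0\ne g\in V$ have value $\gamma$, and let $\beta\in\{0,\dots,q-1\}^\kappa$. Write $\beta=\epsilon_1+\dots+\epsilon_q$ with $\epsilon_j\in\{0,1\}^\kappa$. The $f$ elements $u_ig^qw_{\epsilon_1}\cdots w_{\epsilon_q}$ lie in $U$ and have independent classes in $U_{q\gamma+\beta}$. Distinct pairs $(\gamma,\beta)$ give distinct values $q\gamma+\beta$. Hence
$$
\dim_kU\ge f\,q^\kappa\,\#\nu(V\setminus\{0\})\ge q^\kappa\dim_kV.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Variety}]
By Chow's lemma we may pull $L$ back to a projective variety, so we assume that $X$ is projective, of dimension $d$. Replacing $\LL$ by $\LL^m$, we may assume that $m=1$. Since $L$ is a domain, there is then an $n_0$ with $L_n\ne0$ for all $n\ge n_0$.

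The ratios of elements of $L$ of the same positive degree form a subfield $F$ of $k(X)$ containing $k$, and $F$ is finitely generated over $k$ because $k(X)$ is. A nonzero homogeneous $g\in L$ of positive degree is transcendental over $F$, and every homogeneous element of $L$ has a power in $F[g]$. So the quotient field of $L$, which has transcendence degree $\kappa+1$ over $k$, is algebraic over $F(g)$. Thus $F$ has transcendence degree $\kappa$.

We first show that $\dim_kL_n/n^\kappa$ is bounded. Choose $b>0$ and $s_0,\dots,s_{d-\kappa}\in\Gamma(X,\OO_X(b))$, with $s_0\neq 0$, such that the ratios $s_i/s_0$ for $i\ge1$ are algebraically independent over $F$. The ratio of two nonzero elements of $L_n$ lies in $F$. Hence the products of a basis of $L_n$ with the monomials of degree $n$ in the $s_i$ are linearly independent in $\Gamma(X,\LL(b)^n)$. By \eqref{Bound},
$$
\binom{n+d-\kappa}{d-\kappa}\dim_kL_n=O(n^d),
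$$
so $\dim_kL_n=O(n^\kappa)$.

Now take $W$ from Lemma \ref{Cube}. Clearing denominators, we find $r>0$ and $0\ne g\in L_r$ with $gW\subset L_r$. Fix $p>n_0$ and $0\ne h\in L_p$, and put $V=h^{-1}L_p\subset F$. Then $(gh)^q(VW)^q\subset L_{q(p+r)}$. For large $n$ let $q=\lfloor(n-n_0)/(p+r)\rfloor$. Multiplication by a nonzero element of $L_{n-q(p+r)}$ embeds $L_{q(p+r)}$ in $L_n$. So $\dim_kL_n\ge q^\kappa\dim_kL_p$ by the lemma, and
$$
\liminf_{n\to\infty}\frac{\dim_kL_n}{n^\kappa}\ge\frac{\dim_kL_p}{(p+r)^\kappa}.
$$
As $r$ does not depend on $p$, taking the upper limit in $p$ finishes the proof.
\end{proof}

\section{The criterion for limits on a projective scheme}\label{SecSch}

The reduction to components and the examples in this section follow \cite{C}.

\begin{proof}[Proof of Theorem \ref{Scheme}]
Clearly 1) implies 2).

\emph{3) implies 1).} Let $X_1,\dots,X_s$ be the reduced irreducible components of $X$. For $n>0$, let $M^i_n\subset L_n$ consist of the sections vanishing on $X_1,\dots,X_i$, with $M_n^0=L_n$. Let $L^i_n$ be the space of restrictions to $X_i$ of elements of $M^{i-1}_n$, and put $L^i_0=k$. Then $L^i$ is a graded linear series on $X_i$. Algebraically independent elements have algebraically independent lifts, so $\kappa(L^i)\le\kappa(L)$. We have
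$$
\dim_kL_n=\dim_kM^s_n+\sum_{i=1}^s\dim_kL^i_n.
$$
Since $M^s_n\subset\Gamma(X,\mathcal N_X\otimes\LL^n)$, the first term is $o(n^{\kappa(L)})$ by \eqref{Bound}. Let $r$ be a common multiple of the indices of those $L^i$ with $\kappa(L^i)\ge0$. Along a progression $a+nr$, each term of the sum either vanishes identically or, after division by $n^{\kappa(L)}$, converges by Theorem \ref{Variety}. This proves 1). Projectivity was used only to bound $M_n^s$, so the argument also applies to reduced proper schemes.

\emph{2) implies 3).} Suppose that $\rho=\dim\mathcal N_X\ge\alpha$. We construct $L$ with $\kappa(L)=\rho$ such that $\dim_kL_n/n^\rho$ converges along no arithmetic progression.

Let $S\subset\bigoplus_n\Gamma(X,\OO_X(n))$ be the homogeneous coordinate ring of a projective embedding. Let $P$ be the homogeneous prime of a $\rho$-dimensional component of the support of $\mathcal N_X$. It is minimal in the support of the nilradical of $S$, so it is the annihilator of a homogeneous nilpotent element $x$, of some degree $g\ge1$. As $x\in P$, we have $x^2=0$. Choose $z_0,\dots,z_\rho\in S_1$ algebraically independent modulo $P$. Then $A=k[z_0,\dots,z_\rho]$ is a polynomial ring with $A\cap P=0$. Hence $A+xA$ is a free $A$-module with basis $1,x$.

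If $\rho>0$, put $L_0=k$ and
$$
L_n=z_0^{(g+1)n}A_n\oplus x\,z_0^{(g+1)n-g-\sigma(n)}A_{n+\sigma(n)}\subset S_{(g+2)n}\qquad(n\ge1).
$$
This is a graded linear series, because $x^2=0$ and $\sigma$ is nondecreasing. Algebraic independence is unaffected by reduction modulo nilpotents, so $\kappa(L)=\rho$. Finally,
$$
\frac{\dim_kL_n}{n^\rho}=\frac{1+(1+\sigma(n)/n)^\rho}{\rho!}+o(1),
$$
which has two different limit points along every progression.

If $\rho=0$, then $P$ defines a point. Since $\dim X>0$, it contains a homogeneous element $h$ which is not nilpotent. Replacing $h$ by a power, we may assume that its degree $c$ is at least $g$. Put $L_0=k$, and for $n\geq1$ put
$$
L_n=\begin{cases}kh^n&\text{if $\log_2\sigma(n)$ is even,}\\ kh^n\oplus kxz_0^{cn-g}&\text{if $\log_2\sigma(n)$ is odd.}\end{cases}
$$
Since $hx=x^2=0$, this is a graded linear series, and $\kappa(L)=0$. Along every progression, $\dim_kL_n$ takes each of the values $1$ and $2$ infinitely often.
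\end{proof}

\end{document}
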